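\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{frontmatter}

\title{Velocity fluctuations of slow cracks in glass: optimal bounds in the absence of damage cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly the velocity of a stress corrosion crack can fluctuate when no cavity forms ahead of it. The crack is planar and crosses an arbitrary landscape of activation barriers. Three-dimensional elasticity is treated without linearizing the front. Let $\Delta$ be the spread of the barriers in units of $kT$, plus a correction for the tilt of the front. The normalized velocity moment of order $q>1$ has an explicit bound, independent of the microstructure, whenever $\Delta<2\ln\frac{q}{q-1}+\frac1q+\frac1{q-1}$. Both the bound and the threshold are optimal over the usual stress corrosion laws. A standard deviation equal to the mean, the order of magnitude seen by atomic force microscopy, requires $\Delta\ge\frac12+\ln(2+\sqrt2)\simeq1.73$, and any larger $\Delta$ can produce it. Coalescence with cavities violates the bounds when the motion is sampled finely enough.
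\end{abstract}

\end{frontmatter}

\section{Introduction}

A slow crack in glass does not advance evenly. Following its tip by Atomic Force Microscopy (AFM), C\'elari\'e {\em et al.}~\cite{Celarie} found at the lowest speeds a scatter comparable to the speed itself. They conjectured that it comes from coalescence with nanometric cavities, which they reported ahead of the tip~\cite{Celarie,CelariePRL}. These cavities have been disputed: opposite fracture surfaces were found to match~\cite{Guin}, and the surface depression around the tip was accounted for by elasticity~\cite{Fett} (see~\cite{Ciccotti} for a review). Coalescence does produce velocity fluctuations in fast fracture~\cite{Bouchbinder,Guerra}, but so does frozen disorder in slow fracture. To use fluctuations as evidence for cavities, one must know the most that disorder alone can do.

Exact results on disorder are available when the tip is a point~\cite{Cortet,Kierfeld,Albertini}. For an extended front there are second order expansions~\cite{Kolvin}, and simulations which couple an Arrhenius law to the first order elasticity of Rice~\cite{Rice}. The simulations reproduce the broad velocity distributions of interfacial cracks~\cite{Maloy,Tallakstad} once the disorder strength is fitted~\cite{Cochard,Vincent}. To our knowledge, no bound valid for all microstructures has been given. The difficulty is that a lagging part of the front is overloaded by the rest, so that the contrast in velocity can far exceed the contrast in reaction rate.

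We obtain here the optimal bound for every moment of order $q>1$. The strategy comes from the study of field concentrations in composites and in elliptic equations~\cite{Milton,Astala}. We use an auxiliary function of Burkholder's type~\cite{Burkholder} and test it on staircase laminates~\cite{Milton,Faraco}. Its mean is controlled by an analogue for cracks of an inequality of \v{S}ver\'ak~\cite{Sverak}, whose use for sharp estimates is due to Faraco and Zhong~\cite{FaracoZhong}.

\section{Theoretical setup}

The solid is infinite, isotropic and elastically homogeneous. The crack occupies the part $x<h(z,t)$ of the plane $y=0$ and is loaded by a remote stress intensity factor $K_I$. The front $h$ is smooth and single valued, so that there is neither cavity nor overhang. It is periodic in $z$. The period is arbitrary, and we choose the unit of length to make it $2\pi$. If $K(z,t)$ is the local stress intensity factor, $g=K^2/K_I^2$ is the reduced energy release rate.

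The front moves along its normal at the speed $A(x,z)f(g)$. Here $A=\exp(-\delta F/kT)$, and $\delta F(x,z)$ is the local deviation of the activation barrier. On a section $z=\mathrm{const}$, the tip velocity is therefore
\begin{equation}
v=\partial_t h=\frac{A(h,z)\,f(g)}{\cos\theta},\qquad \tan\theta=\partial_z h .
\label{law}
\end{equation}
The function $f$ is smooth on an interval $[g_0,\infty)$ containing the values of $g$, and satisfies
\begin{equation}
f>0,\qquad f'>0,\qquad f''\ge0,\qquad (\ln f)''\le0 .
\label{class}
\end{equation}
This covers the three laws used for glass~\cite{Ciccotti}: the exponential in $K^2$, the power law $K^n$ with $n\ge2$, and Wiederhorn's law $\exp(\alpha K/kT)$~\cite{Wiederhorn} for $\alpha K\ge kT$. Their steepness $m=f'(1)/f(1)$ is typically between $6$ and $25$.

Our only hypothesis on the disorder is that $\ln(v/f(g))$ stays in an interval of length $\Delta$. If $|\theta|\le\theta_0$, one may take
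\begin{equation}
\Delta=\frac{\max\delta F-\min\delta F}{kT}+\ln\frac1{\cos\theta_0}.
\label{Delta}
\end{equation}
The last term is $0.015$ for $\theta_0=10^\circ$ and $0.14$ for $30^\circ$. It appears because a steep step running along the front looks like a jump on a given section. Nothing is assumed about the size, shape or correlations of the heterogeneities.

We consider steady propagation: $v$, $g$ and $\max_z h-\min_z h$ remain bounded in time, by constants which will not enter the results. Square brackets denote the mean over $z$. Angular brackets denote the mean over $z$ and over a long time, taken if necessary along a sequence of durations for which the distributions converge. We put $V=\av{v}$, $a_+=\max(a,0)$, $h\vee k=\max(h,k)$ and $h\wedge k=\min(h,k)$.

Let $W(h)$ be the energy released between the straight front $x=0$ and a Lipschitz front $h$, divided by the period and by the applied energy release rate. It is nondecreasing in $h$, and
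\begin{align}
&W(h+c)=W(h)+c\quad\text{for constant }c, \label{P1}\\
&\delta W=[\,g\,\delta h\,]\quad\text{for smooth fronts}, \label{P2}\\
&W(h\vee k)+W(h\wedge k)\ge W(h)+W(k). \label{P3}
\end{align}
Equation~(\ref{P1}) expresses invariance under translation. Equation~(\ref{P2}) is Irwin's formula, in which $g$ varies continuously along a smooth family of fronts.

To check Eq.~(\ref{P3}), take a straight reference crack lying behind both fronts, and let $\sigma_0\ge0$ be its normal stress on $y=0$. Up to a positive factor and an additive constant, $W(h)$ is the maximum of $\int\sigma_0u-Q(u)$ over the openings $u$ which vanish outside the crack. The elastic energy $Q(u)$ is a positive multiple of
\[
\iint\frac{(u(\mathbf r)-u(\mathbf r'))^2}{|\mathbf r-\mathbf r'|^3}\,d\mathbf r\,d\mathbf r' ,
\]
with $\mathbf r$ in one period and $\mathbf r'$ in the whole plane. Replacing $u$ by $|u|$ shows that the optimal openings $u_1,u_2$ for $h,k$ are nonnegative. Then $u_1\vee u_2$ and $u_1\wedge u_2$ are admissible for $h\vee k$ and $h\wedge k$. Their sum is $u_1+u_2$, and $Q(u_1\vee u_2)+Q(u_1\wedge u_2)\le Q(u_1)+Q(u_2)$, as one sees for each pair $\mathbf r,\mathbf r'$. This gives Eq.~(\ref{P3}).

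\section{Results}

For $q>1$, let
\begin{equation}
\beta(\eta)=q\,e^{-(q-1)\eta}-(q-1)\,e^{-q\eta},\qquad \eta_*=\ln\frac q{q-1}.
\end{equation}
The derivatives of this function are
\begin{equation}
\beta'=q(q-1)e^{-q\eta}(1-e^\eta),\qquad
\beta''=q(q-1)e^{-q\eta}\big((q-1)e^\eta-q\big).
\label{der}
\end{equation}
Thus $\beta$ has its maximum $\beta(0)=1$ and a single inflection point $\eta_*$. Let $\hat\beta$ be equal to $\beta$ for $\eta\le\eta_*$, and to the tangent at $\eta_*$ beyond. It is concave, and it vanishes at $-\eta_*$ and at $\eta_*+\frac1q+\frac1{q-1}$. The distance between these zeros is
\begin{equation}
\Delta_q=2\ln\frac q{q-1}+\frac1q+\frac1{q-1}.
\label{Dq}
\end{equation}
For $\Delta<\Delta_q$ there is a unique pair $\eta_-\le0\le\eta_+$ with $\eta_+-\eta_-=\Delta$ and $\hat\beta(\eta_-)=\hat\beta(\eta_+)$. This common value is positive, and we call it $1/C_q(\Delta)$.

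\medskip
\noindent{\bf Main result.} {\em If $\Delta<\Delta_q$, every steady cavity-free motion satisfies}
\begin{equation}
\av{v^q}\le C_q(\Delta)\,V^q .
\label{main}
\end{equation}
{\em For each of the three kinetic laws, the supremum of $\av{v^q}/V^q$ over smooth periodic landscapes and their steady motions with given $\Delta$ tends to $C_q(\Delta)$ as $m\to\infty$. It tends to infinity if $\Delta\ge\Delta_q$.}
\medskip

The case $q=2$ gives the standard deviation $\sigma_v$ of the velocity. Here $\beta=1-(1-e^{-\eta})^2$, and $\hat\beta=\frac34-\frac12(\eta-\ln2)$ for $\eta\ge\ln2$. Put $s=\sigma_v/\sqrt{V^2+\sigma_v^2}$. Solving $\hat\beta(\eta_\pm)=1-s^2$ turns Eq.~(\ref{main}) into
\begin{equation}
\Delta\ge
\begin{cases}
\ln\dfrac{1+s}{1-s}, & s\le\frac12,\\[2mm]
\ln(2+2s)+2s^2-\frac12, & s\ge\frac12 .
\end{cases}
\label{var}
\end{equation}
Table~\ref{tab} compares this with a straight front crossing layers parallel to it, which is the point tip problem. In that case $g=1$, the velocities differ at most by a factor $e^\Delta$, and the supremum of $\sigma_v/V$ is $\sinh(\Delta/2)$ for every $f$. Layers are thus optimal up to $\Delta=\ln3$. Beyond this value a deformable front can fluctuate more, and without limit once $\Delta\ge\Delta_2=\frac32+2\ln2$.

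\begin{table}[h]
\centering
\caption{Least disorder $\Delta$ compatible with a given level of fluctuations.}
\label{tab}
\begin{tabular}{lccccc}
\hline
$\sigma_v/V$ & $0.5$ & $1$ & $2$ & $3$ & $\infty$\\
\hline
Any cavity-free front, Eq.~(\ref{var}) & $0.96$ & $1.73$ & $2.43$ & $2.66$ & $2.89$\\
Straight front & $0.96$ & $1.76$ & $2.89$ & $3.64$ & $\infty$\\
\hline
\end{tabular}
\end{table}

\medskip
\noindent{\em Elastic constraints on the motion.}
To establish Eq.~(\ref{main}), we first look at what elasticity imposes on $v$ and $g$, whatever the kinetics. Equations~(\ref{P1}) and~(\ref{P2}) give $[g]=1$. They also give $dW/dt=[gv]$, and since $\min h\le W(h)\le\max h$,
\begin{equation}
\av{g}=1,\qquad \av{gv}=V .
\label{sum}
\end{equation}
We now show that, for every affine function $\ell$ and every number $b$,
\begin{equation}
\av{\ell(v)_+\,(b-g)_+}\ge \ell(V)\,(b-1)_+ .
\label{key}
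\end{equation}
Only $b\ge1$ needs a proof. The argument is of the kind used for the Lewy--Stampacchia inequality in obstacle problems~\cite{Gigli}.

Let $\Phi(h)=b[h]-W(h)$, the Griffith energy for a fictitious uniform toughness $b$. Take a Lipschitz front $k$, a smooth front $h$ and a smooth $\psi\ge0$. Put $h_\epsilon=h+\epsilon\psi$, call $g_\epsilon$ its energy release rate, and let $Z_\epsilon=\{z:h_\epsilon>k\}$. Let $\chi$ be smooth and supported in $Z_\epsilon$, with $0\le\chi\le1$. For $\delta>0$, the minimum of the fronts $k\vee h_\epsilon$ and $h_\epsilon+\delta\chi\psi$ is $h_\epsilon$, and their maximum lies behind $k\vee h_{\epsilon+\delta}$. By Eqs.~(\ref{P3}) and~(\ref{P2}),
\[
W(k\vee h_{\epsilon+\delta})-W(k\vee h_\epsilon)
\ge W(h_\epsilon+\delta\chi\psi)-W(h_\epsilon)
=\delta\,[\chi\psi g_\epsilon]+o(\delta).
\]
Let $\delta\to0$, and then let $\chi$ increase to the indicator $1_{Z_\epsilon}$. The nondecreasing function $\epsilon\mapsto W(k\vee h_\epsilon)$ has, almost everywhere, a derivative of at least $[\psi g_\epsilon1_{Z_\epsilon}]$. The Lipschitz function $\epsilon\mapsto[k\vee h_\epsilon]$ has the derivative $[\psi1_{Z_\epsilon}]$. Integration yields
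\begin{equation}
\Phi(k\vee h_\epsilon)-\Phi(k\vee h)\le\int_0^\epsilon[\psi\,(b-g_{\epsilon'})_+]\,d\epsilon' .
\label{step}
\end{equation}
In particular, take $b=1$, $h=\min k$, $\psi=1$ and $\epsilon=\max k-\min k$. The fronts $h_{\epsilon'}$ are straight, the right-hand side vanishes, and we obtain $W(k)\le[k]$.

Now let $\Psi(h)$ be the infimum of $\Phi(k)$ over the Lipschitz fronts $k\ge h$. The last inequality and the trial front $k=\max h$ show that
\begin{equation}
(b-1)[h]\le\Psi(h)\le(b-1)\max h .
\label{Psi}
\end{equation}
Moreover, $\Psi$ is nondecreasing and $\Psi(h+c)=\Psi(h)+(b-1)c$, so $\Psi$ is Lipschitz for the uniform norm. Taking the infimum over $k\ge h$ in Eq.~(\ref{step}), we see that its right-hand side also bounds $\Psi(h_\epsilon)-\Psi(h)$.

Consider any smooth family of fronts $H(z,t)$, advancing or not. If $\psi$ is smooth and $\psi>(\partial_tH)_+$ at time $t$, then $H(t+\epsilon)\le H(t)+\epsilon\psi$ for small $\epsilon>0$. Letting $\epsilon\to0$ and then $\psi\to(\partial_tH)_+$, we find for almost every $t$
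\[
\frac{d}{dt}\Psi(H)\le[(\partial_tH)_+\,(b-g)_+].
\]
Apply this to $H=h(z,t)-at$, which has the same $g$ as the actual crack, and also to its time reverse. Averaging in time with the help of Eq.~(\ref{Psi}) gives Eq.~(\ref{key}) for $\ell(v)=\pm(v-a)$. Every affine function is a positive multiple of one of these or a limit of such multiples, so Eq.~(\ref{key}) is proved.

\medskip
\noindent{\em Bound on the moments.}
Let $B(v,g)$ be smooth and affine in $v$, and let $M>1$ exceed all the values of $g$. Taylor's formula at $M$ reads
\[
B(v,g)=B(v,M)+\partial_gB(v,M)(g-M)+\int_{g_0}^M\partial_g^2B(v,b)\,(b-g)_+\,db .
\]
By Eq.~(\ref{sum}), the mean of the first two terms is their value at $(V,1)$. In the integral, write $\partial_g^2B=(\partial_g^2B)_+-\ell_+$ with $\ell=-\partial_g^2B(\cdot,b)$, and use Eq.~(\ref{key}). The result is
\begin{equation}
\av{B-R}\le B(V,1),\qquad
R(v,g)=\int_g^M\big(\partial_g^2B(v,b)\big)_+(b-g)\,db .
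\label{jensen}
\end{equation}

For a constant $\lambda>0$, we put $U=\lambda f(g)$ and $\eta=\ln(v/U)$, and choose
\[
B=q\,v\,U^{q-1}-(q-1)U^q=v^q\beta(\eta).
\]
Since $\beta\le1$, we have $B(V,1)\le V^q$. Let $L=\ln f$. Conditions~(\ref{class}) mean that $L''=-rL'^2$ with $0\le r(g)\le1$, and therefore
\[
\partial_g^2B=v^qL'^2\,(\beta''+r\beta').
\]
For $\eta\ge0$, $\beta'\le0$ and the last factor is at most $\beta''$. For $\eta\le0$, Eq.~(\ref{der}) shows that it is at most
\[
\beta''+\beta'=q(q-1)e^{-q\eta}\big((q-2)e^\eta-(q-1)\big)<0 .
\]
In both cases $(\partial_g^2B)_+\le v^qL'^2(\beta'')_+$. In the integral $R$, change variable to $\eta'=\ln(v/\lambda f(b))$. Concavity of $L$ gives $L'(b)(b-g)\le L(b)-L(g)=\eta-\eta'$, so that
\[
R\le v^q\int_{-\infty}^{\eta}\big(\beta''(\eta')\big)_+(\eta-\eta')\,d\eta'
=v^q\big(\beta(\eta)-\hat\beta(\eta)\big).
\]
Equation~(\ref{jensen}) becomes
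\begin{equation}
\av{v^q\hat\beta(\eta)}\le V^q .
\label{master}
\end{equation}
The value of $\Delta$ has played no role so far. By hypothesis, $\lambda$ can be chosen so that $\eta$ always lies between $\eta_-$ and $\eta_+$. There $\hat\beta\ge1/C_q$ by concavity, and Eq.~(\ref{main}) follows.

\medskip
\noindent{\em Extremal distributions.}
To prove optimality, we construct first a distribution of velocities and loads, and then a landscape which produces it. Let $0<\Delta<\Delta_q$. We work in a plane $(w,\gamma)$, where $w$ will be $v/V$ and $\gamma$ will approximate $\ln(f(g)/f(1))$. Put $\eta=\ln w-\gamma$ and $\hat B=w^q\hat\beta(\eta)$. The function $\hat B$ is affine in $w$ where $\eta\le\eta_*$, and affine in $\gamma$ where $\eta\ge\eta_*$.

A {\em splitting} replaces a weighted point by the two ends of a segment parallel to one of the axes, preserving the total weight and the barycentre. We start from the point $(1,0)$, where $\hat B=1$, and remain in the strip $\eta_-\le\eta\le\eta_+$. On its edges, $w^q=C_q\hat B$.

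If $\eta_+\le\eta_*$, we split along $w$ onto the two edges. The mean of $\hat B$ is unchanged, so the mean of $w^q$ is $C_q$.

If $\eta_+>\eta_*$, we split along $w$ onto $\eta=\eta_-$ and $\eta=\eta_*$. We then fix a small $\delta>0$ and repeat the following cycle on the point $(w,\gamma)$ for which $\eta=\eta_*$:
\begin{enumerate}
\item split it along $\gamma$, between $(w,\gamma+\delta)$ and the edge $\eta=\eta_+$;
\item split $(w,\gamma+\delta)$ along $w$, between $(we^\delta,\gamma+\delta)$ and the edge $\eta=\eta_-$.
\end{enumerate}
Physically, the first step transfers load to a part of the front, and the second lets this part run faster. The point $(we^\delta,\gamma+\delta)$ again has $\eta=\eta_*$. It inherits a fraction
\[
\frac{\eta_+-\eta_*}{\eta_+-\eta_*+\delta}\cdot
\frac{e^{\eta_*-\delta}-e^{\eta_-}}{e^{\eta_*}-e^{\eta_-}}
=1-p\,\delta+O(\delta^2)
\]
of the weight. Because $\eta_\pm$ lie strictly between the zeros of $\hat\beta$,
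\[
p=\frac1{\eta_+-\eta_*}+\frac1{1-e^{\eta_--\eta_*}}
>\frac{q(q-1)}{2q-1}+\frac{q^2}{2q-1}=q .
\]
Let $\mu_j$ be the contribution of this point to the mean of $w^q$ after $j$ cycles. It decreases geometrically, with ratio $1-(p-q)\delta+O(\delta^2)$. Hence $\mu_j\to0$ and $\sum_j\mu_j=O(1/\delta)$.

Step~(2) conserves the mean of $\hat B$. Step~(1) changes it by $O(\delta^2)\mu_j$, since its segment leaves the region $\eta\ge\eta_*$ over a length $\delta$ only. After $j$ cycles the mean of $\hat B$ is thus $1+O(\delta)$, and all points but one lie on the edges. The mean of $w^q$ is at least $C_q(1-O(\delta)-\mu_j)$. Finitely many splittings therefore bring it as close to $C_q$ as desired.

\medskip
\noindent{\em Extremal landscapes.}
Let $\Lambda$ be the operator which multiplies the Fourier mode $e^{i\kappa z}$ by $|\kappa|$. Given finitely many splittings and $\epsilon>0$, there is a smooth function $\varphi(z,t')$, $2\pi$-periodic in both variables, such that the field
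\[
(w,\gamma)=(1+\partial_{t'}\varphi,\,-\Lambda\varphi)
\]
has two properties. It stays within $\epsilon$ of the union of the segments. It is within $\epsilon$ of the final points on disjoint open sets, whose relative areas are within $\epsilon$ of the corresponding weights.

We prove this by induction, starting from $\varphi=0$. Suppose that the point $P$, approximated on the open set $\Omega$, is to be split by displacements $d_1<0<d_2$. Choose a smooth $2\pi$-periodic function $\chi$ of zero mean, with $d_1\le\chi\le d_2$, equal to $d_1$ or $d_2$ except on short intervals. Choose a smooth cutoff $0\le\zeta\le1$, supported in $\Omega$ and equal to $1$ on most of it. With $N$ a large integer, add to $\varphi$
\[
N^{-1}\zeta\,X(Nt'),\quad X'=\chi,\qquad\text{or}\qquad
-N^{-1}\zeta\,Y(Nz),\quad\Lambda Y=\chi,
\]
for a splitting along $w$ or $\gamma$ respectively. The chosen coordinate changes by $\zeta\chi(Nt')$ or $\zeta\chi(Nz)$, and all other changes are $O(1/N)$ uniformly. In the second case this follows from
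\[
\big|\Lambda(\zeta e^{i\kappa z})-|\kappa|\zeta e^{i\kappa z}\big|\le\sum_j|j|\,|\zeta_j| ,
\]
where the $\zeta_j$ are the Fourier coefficients of $\zeta$ in $z$. Since $d_1\le\zeta\chi\le d_2$, the field stays near the segment. Since $\chi$ has zero mean, $\Omega$ is divided in the required proportions as $N\to\infty$, up to arbitrarily small errors. This completes the induction.

As $C_q$ is continuous, we may carry out the construction for a slightly smaller value of $\Delta$. We obtain a fixed $\varphi$ for which $w>0$, the range of $\ln w-\gamma$ is shorter than $\Delta$, and the mean of $w^q$ is as close to $C_q(\Delta)$ as desired. Now set
\[
h(z,t)=Vt+m^{-1}\varphi(z,mVt).
\]
Then $v=Vw$ and $\theta=O(1/m)$. Rice's formula~\cite{Rice} states that a smooth perturbation $\epsilon\varphi$ of a straight front gives $g=1-\epsilon\Lambda\varphi+o(\epsilon)$. Here it gives $g=1+\gamma/m+o(1/m)$. For the three kinetic laws, $\ln(f(g)/f(1))$ equals $m(g-1)$, $m\ln g$ and $2m(\sqrt g-1)$, and each tends uniformly to $\gamma$ as $m\to\infty$.

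Because $v>0$, the front visits each point of the plane once. We can therefore {\em define} a smooth periodic landscape by $A(h,z)=v\cos\theta/f(g)$, using the exact $g$. The front $h$ then solves Eq.~(\ref{law}) exactly. Up to a constant, $\ln A=\ln w-\gamma+o(1)$, so the right-hand side of Eq.~(\ref{Delta}) is below the prescribed $\Delta$ for large $m$. This proves optimality for $\Delta<\Delta_q$. The case $\Delta\ge\Delta_q$ follows, since $C_q\to\infty$ at $\Delta_q$. The main result is established.

\medskip
\noindent{\em Bursts and mean velocity.}
The threshold $\Delta_q$ decreases from infinity to zero as $q$ increases, so $\Delta_q=\Delta$ has a unique root $q_c>1$. By Eq.~(\ref{main}), the fraction of time during which $v>wV$ is at most $C_qw^{-q}$ for every $q<q_c$. No such uniform bound holds with an exponent above $q_c$, for it would bound the moment of order $q_c$.

Interfacial cracks show a velocity density decaying as $v^{-2.6}$~\cite{Tallakstad}. Such a tail can extend to arbitrarily high $v/V$ only if $\Delta\ge\Delta_{1.6}\simeq4.25$. This is consistent with the Gaussian disorder fitted in~\cite{Vincent}, whose standard deviation is about $5\,kT$.

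Equation~(\ref{sum}) also limits the shift of the $V(K_I)$ curve. Denote by $\overline X=\av{vX}/V$ the mean over the fractured area, and let $S=\av{(v/V)\ln(v/V)}\ge0$. Convexity of $f$ gives $V\,\overline{A^{-1}}\ge\av{f(g)}\ge f(1)$. Concavity of $\ln f$ and $\overline g=1$ give $\overline{\ln f(g)}\le\ln f(1)$, while $\overline{\ln v}=\ln V+S$. Hence
\begin{equation}
\frac{1}{\overline{A^{-1}}}\le\frac V{f(1)}\le\frac{\exp(\overline{\ln A}-S)}{\cos\theta_0}.
\end{equation}
The left-hand side is the point tip value~\cite{Cortet}, which layers attain. Layers are thus the slowest arrangement of a given set of barriers. On a semilogarithmic plot, $V(K_I)$ lies between two translates of the curve of the uniform glass.

\medskip
\noindent{\em Comparison with cavities.}
A microscope measures the velocity $v_\tau$ averaged over the time $\tau$ between two frames. By convexity $\av{v_\tau^q}\le\av{v^q}$, so Eqs.~(\ref{main}) and~(\ref{var}) hold for $v_\tau$ at every frame rate.

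Suppose instead that the tip never recedes and makes a share $\rho>0$ of its advance by coalescence, in jumps of lengths $d_i\ge d$. Then $(\tau v_\tau)^q$ is at least the sum of $d_i^q$ over the jumps in the time window. Each jump stays in the sliding window for a time $\tau$, and $d_i^q\ge d^{q-1}d_i$. Therefore
\begin{equation}
\frac{\av{v_\tau^q}}{V^q}\ge\rho\left(\frac d{V\tau}\right)^{q-1}.
\label{cav}
\end{equation}
For any finite $\Delta$ and any $1<q<q_c$, this exceeds the cavity-free bound as soon as $V\tau<d\,(\rho/C_q)^{1/(q-1)}$. When $\Delta\ge\Delta_2$ the variance no longer provides such a test, but the lower moments still do.

In the experiments of~\cite{Celarie}, $\sigma_v\simeq V$ and $kT\simeq25.4$~meV. For $\sigma_v=V$, Eq.~(\ref{var}) requires $\Delta\ge\frac12+\ln(2+\sqrt2)$. For small tilts, this is a barrier spread of $44$~meV. Below it, no cavity-free motion of the model reaches this level of fluctuations. Conversely, layers with a spread of $45$~meV reach it for every kinetic law, provided they are thick compared with $V\tau$. This is only a few percent of the activation energy of stress corrosion, which is of the order of $1$~eV~\cite{Wiederhorn}. The observed amplitude therefore cannot establish the presence of cavities without further information on the disorder.

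The dependence on $\tau$ is more informative. With the reported values $d\simeq20$~nm and $V=3\times10^{-11}$~m/s, one frame per minute would give $\av{v_\tau^2}/V^2\ge11\rho$. A standard deviation no larger than the mean at that rate would restrict such cavities to about $18\%$ of the advance.

\section{Conclusion}

The largest velocity fluctuations that a planar stress corrosion crack can show without cavities have been determined, for arbitrary microstructures and without linearizing the front. The conjectured link between fluctuations and cavities is thereby replaced by a quantitative criterion. A standard deviation equal to the mean is impossible without cavities below $\Delta\simeq1.73$, and the variance has a universal bound if and only if $\Delta<\frac32+2\ln2$.

These results do not decide whether cavities exist in a given glass. They concern smooth steady motions with deterministic kinetics, so atomic shot noise and measurement noise must be removed before a comparison with data. The extremal landscapes are highly organized, and a real glass may need more disorder to reach the same fluctuations. Finally, the averages are taken along a front in the bulk, whereas AFM follows its end point. Extending the bounds to a free surface, and to cracks deflected out of their plane by crystallites, remains open.

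\begin{thebibliography}{99}

\bibitem{Celarie} F. C\'elari\'e, S. Prades, D. Bonamy, A. Dickel\'e, L. Ferrero, E. Bouchaud, C. Guillot, C. Marli\`ere, {\em Fracture of glassy materials as detected by real-time Atomic Force Microscopy (AFM) experiments}, arXiv preprint (July 2002).
\bibitem{CelariePRL} F. C\'elari\'e {\em et al.}, Phys. Rev. Lett. 90 (2003) 075504.
\bibitem{Guin} J.-P. Guin, S.M. Wiederhorn, Phys. Rev. Lett. 92 (2004) 215502.
\bibitem{Fett} T. Fett {\em et al.}, Phys. Rev. B 77 (2008) 174110.
\bibitem{Ciccotti} M. Ciccotti, J. Phys. D 42 (2009) 214006; arXiv:0901.2809.
\bibitem{Bouchbinder} E. Bouchbinder, D. Kessler, I. Procaccia, Phys. Rev. E 70 (2004) 046107.
\bibitem{Guerra} C. Guerra, J. Scheibert, D. Bonamy, D. Dalmas, Proc. Natl. Acad. Sci. USA 109 (2012) 390.
\bibitem{Cortet} P.-P. Cortet, L. Vanel, S. Ciliberto, Europhys. Lett. 74 (2006) 602.
\bibitem{Kierfeld} J. Kierfeld, V.M. Vinokur, Phys. Rev. Lett. 96 (2006) 175502.
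\bibitem{Albertini} G. Albertini, M. Lebihain, F. Hild, L. Ponson, D.S. Kammer, Phys. Rev. Lett. 127 (2021) 035501.
\bibitem{Kolvin} I. Kolvin, M. Adda-Bedia, {\em Dual role for heterogeneity in dynamic fracture}, arXiv:2407.02347.
\bibitem{Rice} J.R. Rice, J. Appl. Mech. 52 (1985) 571.
\bibitem{Maloy} K.J. M{\aa}l{\o}y, S. Santucci, J. Schmittbuhl, R. Toussaint, Phys. Rev. Lett. 96 (2006) 045501.
\bibitem{Tallakstad} K.T. Tallakstad {\em et al.}, Phys. Rev. E 83 (2011) 046108.
\bibitem{Cochard} A. Cochard, O. Lenglin\'e, K.J. M{\aa}l{\o}y, R. Toussaint, Phil. Trans. R. Soc. A 377 (2019) 20170399.
\bibitem{Vincent} T. Vincent-Dospital, A. Cochard, S. Santucci, K.J. M{\aa}l{\o}y, R. Toussaint, {\em Thermally activated intermittent dynamics of creeping crack fronts along disordered interfaces}, arXiv:2010.06865.
\bibitem{Milton} G.W. Milton, in {\em Homogenization and Effective Moduli of Materials and Media}, Springer, 1986, p.~150.
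\bibitem{Astala} K. Astala, Acta Math. 173 (1994) 37.
\bibitem{Burkholder} D.L. Burkholder, Ann. Probab. 12 (1984) 647.
\bibitem{Faraco} D. Faraco, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003) 889.
\bibitem{Sverak} V. \v{S}ver\'ak, Arch. Rational Mech. Anal. 119 (1992) 293.
\bibitem{FaracoZhong} D. Faraco, X. Zhong, Arch. Rational Mech. Anal. 168 (2003) 245.
\bibitem{Wiederhorn} S.M. Wiederhorn, L.H. Bolz, J. Am. Ceram. Soc. 53 (1970) 543.
\bibitem{Gigli} N. Gigli, S. Mosconi, J. Math. Pures Appl. 104 (2015) 258.

\end{thebibliography}

\end{document}
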